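# A short proof of the classification of reflective Jacobi forms of weight zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Gritsenko and Nikulin which determines, for every $t$, the rank of the module $RJ_t$ of Jacobi forms of index $t$ with reflective Borcherds product. The upper bounds come from evaluating one quadratic polynomial, the Weyl vector, at a few rational numbers. The lower bounds come from the Riemann–Roch formula. No classification of hyperbolic lattices is used, and every calculation can be done by hand.

## 0. Introduction

We consider reflective automorphic products for the lattices $L_t=U\oplus S_t$, where $S_t=U\oplus\langle 2t\rangle$. Gritsenko and Nikulin classified them in [GN2, Main Theorem 2.2]; see also [GN3]. Their proof takes from Nikulin's computer-assisted monograph [N] the list of reflective lattices $S_t$, and then calculates in the ring of weak Jacobi forms for each $t$ of that list. The recent paper [SWW] refers to the same proof, and we know of no other.

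Here both steps are replaced. Besides standard facts from [EZ], we use only the automorphy of Borcherds products and the Riemann–Roch formula. Sects. 2 and 3 give an identity for the Weyl vector at a rational point. In Sect. 4 the denominators $3,5,9,10$ exclude symmetric forms for all but a short list of $t$, and each remaining value needs at most five fractions. Sect. 5 proves existence, and Sect. 6 recovers the integral bases given in [GN2].

Several ideas come from earlier work. The piecewise linear function of Weyl vectors is due to Borcherds [B1, §10]. That symmetries of a chamber constrain its Weyl vector is the starting point of [GN2], and such symmetries certify non-reflectivity in [N] and [A]. Sums of quadratic polynomials like ours were studied by Zagier [Z]; see [BKK] for their modular interpretation and [EGKR] for their comparison at equivalent rational points. Borcherds [B2] used dimension formulae to produce reflective forms.

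## 1. Some definitions on reflective Jacobi forms

A *form* will mean a nearly holomorphic Jacobi form $\phi=\sum f(n,l)q^nr^l$ of weight $0$ and index $t\ge1$. We write $f(n,l)=c(D,l)$, where $D=l^2-4tn$. This number depends only on $D$ and $\pm l \bmod 2t$, and it vanishes for large $D$. The coefficients with $D>0$ are called *polar*. They determine $\phi$, since there are no non-zero holomorphic Jacobi forms of weight $0$ and positive index.

A pair $(D,l)$ with $D>0$ is *reflective* if $D\mid(4t,2l)$. A form is *reflective* if all its non-zero polar coefficients belong to reflective pairs. Let $RJ_t$ be the $\mathbb Z$-module of reflective forms with integral coefficients.

**Main Theorem 1.1** (Gritsenko–Nikulin). *The module $RJ_t$ is non-zero exactly for the following $t$, and its rank is the number in brackets:*
$$
\begin{aligned}
&1(2),\ 2(3),\ 3(3),\ 4(3),\ 5(3),\ 6(4),\ 7(2),\ 8(3),\ 9(3),\ 10(3),\ 11(1),\ 12(4),\\
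&13(2),\ 14(3),\ 15(2),\ 16(2),\ 17(1),\ 18(3),\ 20(3),\ 21(3),\ 22(1),\ 24(2),\ 25(1),\ 26(1),\\
&28(1),\ 30(3),\ 33(1),\ 34(2),\ 36(3),\ 39(2),\ 42(1),\ 45(1),\ 48(1),\ 63(1),\ 66(1).
\end{aligned}
$$
*For $t=1,2,3,4,8,9,12,16,36$ a basis is given in Table 2 of Sect. 6.*

Every form is a polynomial in $\Delta^{-1},E_4,E_6,\phi_{-2,1},\phi_{0,1}$ [EZ, Theorem 9.3], and these series have integral coefficients. Hence $\operatorname{rk}RJ_t$ is the dimension of the complex space of reflective forms.

For $e\,\|\,t$ define $u_e\bmod 2t$ by $u_e\equiv-1\pmod{2e}$ and $u_e\equiv1\pmod{2t/e}$. The substitutions $c(D,l)\mapsto c(D,u_el)$ are commuting involutions of the space of forms [EZ, Theorem 5.2], and they preserve $RJ_t$. So it is enough to study integral *eigenforms*:
$$c(D,u_el)=\chi(e)\,c(D,l),\qquad \chi(e)=\pm1 .$$
Since $u_t=-1$, we have $\chi(t)=1$. An eigenform with $\chi=1$ is called *symmetric*.

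## 2. Weyl vectors of Borcherds products at rational points

In this section $\phi$ is any integral eigenform. Put
$$A=\frac1{24}\sum_l f(0,l),\qquad B=\frac12\sum_{l>0}lf(0,l),\qquad C=\frac1{2t}\sum_{l>0}l^2f(0,l).$$
The notation $(n,l,m)>0$ means that the first non-zero entry of $(m,n,-l)$ is positive.

**Theorem 2.1** ([B1, Theorem 13.3], [GN1, Theorem 2.1]). *Let $(q,r,s)=(e^{2\pi iz_1},e^{2\pi iz_2},e^{2\pi iz_3})$. The product*
$$B_\phi(z)=q^Ar^Bs^C\prod_{(n,l,m)>0}(1-q^nr^ls^m)^{f(nm,l)}$$
*converges near the cusp and extends to a meromorphic automorphic form, with a multiplier of finite order, for the discriminant kernel $\widehat O^+(L_t)$. Its divisor is supported on rational quadratic divisors. The one orthogonal to a primitive $\alpha\in L_t^*$ of square $D/2t$ and class $l\in L_t^*/L_t=\mathbb Z/2t$ has multiplicity $\sum_{k>0}c(k^2D,kl)$.*

The reflection in such an $\alpha$ preserves $L_t$ exactly when $(4t/D)\alpha\in L_t$, that is, when $(D,l)$ is reflective. If $(k^2D,kl)$ is reflective, so is $(D,l)$. Considering a non-reflective pair with $c(D,l)\ne0$ and maximal $D$, we see that $\phi$ is reflective if and only if $B_\phi$ is. Thus our $RJ_t$ is that of [GN2].

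Identify $(n,l,m)\in S_t^*$ with the polynomial $Q=tmX^2+lX+n$ of discriminant $D=l^2-4tnm$. Put $c(Q)=f(nm,l)$, and put $c(Q)=0$ for polynomials outside $S_t^*$. For a real polynomial $Q$ of degree at most $2$, a point $w=x+iy$ of the upper half-plane and a real matrix $\gamma$, set
$$Q\{w\}=\frac{Q(x)+Q''y^2/2}{y},\qquad Q|\gamma=\frac{(\gamma_{21}X+\gamma_{22})^2\,Q(\gamma X)}{|\det\gamma|}.$$
Then $(Q|\gamma)\{w\}=Q\{\gamma w\}$, where $\operatorname{diag}(-1,1)$ acts by $w\mapsto-\bar w$.

Let $\Gamma^*$ be the group, modulo scalars, generated by $\operatorname{diag}(-1,1)$ and the Atkin–Lehner matrices $\left(\begin{smallmatrix}e*&*\\t*&e*\end{smallmatrix}\right)$ of determinant $e\,\|\,t$. It contains $\Gamma_0(t)$ as a normal subgroup of finite index. An Atkin–Lehner matrix preserves $S_t^*$ and multiplies $l\bmod2t$ by $u_e$. So $\chi$ defines a character of $\Gamma^*$ with $c(Q|\gamma)=\chi(\gamma)c(Q)$.

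The geodesics $Q\{w\}=0$ with $D>0$ and $c(Q)\ne0$ are called *walls*. They form a locally finite set, since $D$ is bounded. For $w$ outside the walls, the *Weyl vector* is the polynomial
$$P_w=tCX^2+BX+A+\sum_{Q>0,\ Q\{w\}<0}c(Q)\,Q .$$
The sum is finite, because it runs over the walls separating $w$ from $-\varepsilon+i/\varepsilon$ for small $\varepsilon>0$. Clearly
$$P_{w'}-P_w=\sum_{Q\{w'\}<0<Q\{w\}}c(Q)\,Q.\tag{2.1}$$

**Lemma 2.2.** *For $\gamma\in\Gamma^*$ we have $P_{\gamma w}|\gamma=\chi(\gamma)P_w$.*

*Proof.* At the point $z=iT(1,x,t|w|^2)/y$ we have $q^nr^ls^m=e^{-2\pi TQ\{w\}}$. Hence $|B_\phi(z)|\sim e^{-2\pi TP_w\{w\}}$ as $T\to\infty$. The group $\Gamma_0(t)$ acts on $S_t^*$ by isometries fixing $l\bmod 2t$, so it preserves $|B_\phi|$. Thus $P_{\gamma w}\{\gamma w\}=P_w\{w\}$ for $\gamma\in\Gamma_0(t)$. Since $P_w$ is locally constant in $w$, this proves the lemma for such $\gamma$.

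For arbitrary $\gamma$, the family $\chi(\gamma)P_{\gamma w}|\gamma$ also satisfies (2.1) and is $\Gamma_0(t)$-equivariant. It therefore differs from $P_w$ by a single $\Gamma_0(t)$-invariant polynomial, which must be zero. $\square$

For real $x$ put $P(x)=P_{x+iy}(x)$ with $y\gg0$. This function is continuous, even, of period $1$ and piecewise quadratic. It equals $A-Bx+tCx^2$ for small $x\ge0$. For a fraction $x=a/N$ in lowest terms we always write
$$g=(t,N),\qquad h=t/g,\qquad p(a,N)=N^2P(a/N).$$

**Proposition 2.3.** *We have*
$$p(a,N)=\kappa_g+\sum_{m>0,\ Q(a/N)<0}c(Q)\,N^2|Q(a/N)|,\tag{2.2}$$
*where*
$$\kappa_g=\frac g{2t}\sum_{\sigma>0}\sigma^2\sum_{\substack{l\bmod 2t\\ l\equiv\sigma\ (2g),\ \ l\equiv-\sigma\ (2h)}}c(\sigma^2,l).\tag{2.3}$$
*In particular, $\kappa_g=\chi(g)gC$ if $g\,\|\,t$.*

*Proof.* Take $\gamma=\left(\begin{smallmatrix}a&a'\\N&N'\end{smallmatrix}\right)\in SL_2(\mathbb Z)$. For large $y$ the horocycle $w=\gamma(\xi+iy)$, $\xi\in\mathbb R$, meets only walls with $Q(x)=0$. So $\kappa=N^2P_w(x)$ is constant on it, and (2.1) gives (2.2) with $\kappa$ in place of $\kappa_g$.

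The function $\Psi(\xi)=(P_w|\gamma)(\xi)$ is continuous and piecewise quadratic with leading coefficient $\kappa$. By Lemma 2.2 it has period $t$. At the wall of a polynomial with $Q|\gamma=\sigma X+n'$, $\sigma>0$, its slope drops by $\sigma c(Q)$. Therefore $2\kappa t=\sum\sigma c(Q)$, where the sum is over one period.

These polynomials are $Q=(a-NX)(uX+v)$ with $u\in h\mathbb Z$ and $v\in\mathbb Z$. For them
$$\sigma=au+Nv,\qquad n'=a'u+N'v,\qquad l=au-Nv .$$
Put $\delta=(ah,N)=(g,h)$. A given $\sigma$ occurs exactly when $\delta\mid\sigma$. Passing from one solution $(u,v)$ to the next changes $n'$ by $-h/\delta$ and $l$ by $(aN/g)\cdot2t/\delta$. Since $aN/g$ is prime to $\delta$, the residue of $l$ runs cyclically through the $\delta$ classes in (2.3). One period contains $\sigma t\delta/h=\sigma g\delta$ solutions, so each class occurs $\sigma g$ times. This gives $\kappa=\kappa_g$.

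If $g\,\|\,t$, the only class is $l=u_h\sigma$, and $\chi(h)=\chi(g)$. $\square$

## 3. Reflective forms and their mirrors

Now let $\phi$ be a reflective eigenform. Then $f(0,l)=0$ for $|l|>2$, so vertical walls lie over $\frac12\mathbb Z$ and
$$P(x)=A-Bx+tCx^2\qquad(0\le x\le\tfrac12).$$
In this section and the next, $P$ denotes this polynomial.

Suppose that $Q$ defines a wall and $m>0$. Doubling $Q$ if $D$ is odd, we get $D=4d$ and $l=-2db$ with $t=de$. The equation $D=l^2-4tnm$ becomes $db^2-Kn=1$, where $K=em$. Thus $Q$ or $2Q$ equals
$$Q_{b/K}=\frac{d(KX-b)^2-1}{K},\qquad\text{where } e=(t,K),\quad d=t/e,\quad db^2\equiv1\pmod K.$$
A fraction $b/K$ satisfying this congruence is called a *centre*; necessarily $e\,\|\,t$. Its *mirror* is the semicircle $|w-b/K|=1/(K\sqrt d)$. Put
$$\mu(b/K)=c(Q_{b/K})+\tfrac12c(\tfrac12Q_{b/K}).$$
The integer $k=-N^2Q_{b/K}(a/N)$ is divisible by $g$, and (2.2) becomes
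$$p(a,N)=\kappa_g+\sum_{b/K:\ k>0}k\,\mu(b/K).\tag{3.1}$$
Each term gives, with $j=Ka-bN$, a solution of
$$N^2=dj^2+Kk,\qquad t=de,\quad(d,e)=1,\quad K\in e\mathbb N,\quad k\in g\mathbb N,\quad j\equiv Ka\pmod N.\tag{3.2}$$
A term has $j=0$ only if $b/K=a/N$, and then $k=N$.

Call $a/N$ *clear* if (3.2) has no solution with $j\ne0$. For a clear fraction,
$$p(a,N)=\begin{cases}\kappa_g+N\mu(a/N)&\text{if $a/N$ is a centre},\\ \kappa_g&\text{otherwise.}\end{cases}\tag{3.3}$$
Call $N$ *good* if $N^2\neq dj^2+egk$ for all $j,k\ge1$ and all coprime factorisations $t=de$. Then every fraction with denominator $N$ is clear. Since $d+eg\ge2\sqrt{tg}$, the number $N$ is good whenever $t>N^4/(4g)$.

For $x=0$, formula (3.3) says that $\mu(0)=f(-1,0)=A-C$. Let $a/N$ be a clear centre with $g=1$, and suppose that $N$ is odd, or that $N=2$ and $t\equiv3\pmod 4$. Then $\frac12Q_{a/N}\notin S_t^*$, so $\mu(a/N)=c(4t,0)=\mu(0)$ and
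$$p(a,N)=NA-(N-1)C.\tag{3.4}$$

If $(h,N)=1$ and $haa^*\equiv-1\pmod N$, put $x^*=a^*/N$. The matrix
$$\gamma=\begin{pmatrix}ha^*&-(haa^*+1)/N\\hN&-ha\end{pmatrix},\qquad \gamma w=x^*-\frac1{hN^2(w-x)},\tag{3.5}$$
is an Atkin–Lehner matrix of determinant $h$.

**Lemma 3.1.** *If $P=0$, then $\phi=0$. In particular, each eigenspace of $RJ_t\otimes\mathbb Q$ has dimension at most $3$.*

*Proof.* For a centre $x$ we may take $x^*=-x$ in (3.5). Then $w\mapsto-\overline{\gamma w}$ is the reflection in its mirror, so this reflection belongs to $\Gamma^*$. It raises every point inside the semicircle. Hence a highest point $w$ of a generic $\Gamma^*$-orbit lies above all mirrors, and there $P_w=0$. By Lemma 2.2, $P_w=0$ everywhere.

If $\phi\ne0$, take a polar coefficient $f(n,l)\ne0$ with maximal $D$. By (2.1), $P_w$ has a non-zero jump across the wall of $tX^2+lX+n$. This is a contradiction. $\square$

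Call $x=a/N\in(0,\frac12)$ *free* if it is clear, is not a centre, and has $(h,N)=1$. For such $x$ we choose $x^*\in(0,1)$.

**Lemma 3.2.** *Let $\phi$ be symmetric and let $x$ be free. If $x^*>\frac12$, then $P=0$. If $x^*<\frac12$, then*
$$P=C\bigl(t(X-x)(X-x^*)+g/N^2\bigr).\tag{3.6}$$

*Proof.* The vertical line over $x$ meets no wall, and (3.5) maps it to the vertical line over $x^*$. On the first line $P_w=P$. On the second, $P_w=P^*$, where $P^*=P(X)$ if $x^*<\frac12$ and $P^*=P(1-X)$ otherwise. Lemma 2.2 gives
$$P(x+Y)=hN^2Y^2\,P^*\!\left(x^*-\frac1{hN^2Y}\right).$$
Comparing coefficients, we get $P(x)=P^*(x^*)=gC/N^2$ and $P'(x)=-(P^*)'(x^*)$. For $x^*<\frac12$ this is (3.6).

For $x^*>\frac12$ we get $P'(x)=P'(1-x^*)$. Here $1-x^*\ne x$, because $x$ is not a centre. So $C=0$, and $P$ is a linear function with two zeros. $\square$

## 4. The proof of Main Theorem 1.1: upper bounds

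### 4.1. Non-symmetric forms

**Proposition 4.1.** *Non-zero reflective eigenforms with $\chi\ne1$ can exist only for $t=6,12,15,24$. For these $t$ they span a space of dimension at most $1$.*

*Proof.* Since $\chi(t)=1$, at least two prime powers $t'\,\|\,t$ have $\chi(t')=-1$. If such a $t'$ divides $l$, then $u_{t'}l\equiv l$ and $c(D,l)=0$. So $\mu(b/K)\ne0$ forces $e$ to have at least two prime factors.

A term of (3.1) has $eg\le N^2$. If $N\le3$, or if $N\in\{4,8,9\}$ divides $t$, the only candidate is $e=6$. For $N\le3$ it violates the inequality, and in the other cases $6$ is not an exact divisor of $t$. Hence $p(a,N)=\kappa_g$ for all these $N$. In particular, $A=C$.

If $9\mid t$, then $P(\frac19)=P(\frac29)=P(\frac49)$. So $P$ is constant, $A=C=0$, and $\phi=0$.

Let $9\nmid t$. Then $3B=(9+t)C-\kappa_3'$, where we write $\kappa_N'=\kappa_{(t,N)}$, and $\kappa_3'$ is a fixed multiple of $C$. So the eigenspace has dimension at most $1$, and we may scale $\phi$ so that $C=1$. There are three cases.

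* $4\nmid t$. The equation $2B=4+t-\kappa_2'$ gives $t=6+3\kappa_2'-2\kappa_3'\le18$. For the candidates $t=6,10,14,15$ the right side is $6,-2,-2,15$.
* $4\,\|\,t$. The equation $4B=16+t-\kappa_4'$ gives $t=12+4\kappa_3'-3\kappa_4'\le36$. For the candidates $t=12,20,28$ the right side is $12,28,28$. For $t=28$ the sum in (3.1) also vanishes when $N=5$, whereas $B=12$ gives $p(1,5)=-7\ne1$.
* $8\mid t$. The equation $P(\frac18)=P(\frac38)$ gives $B=t/2$. So $t=18-2\kappa_3'\le24$, and $t=24$.

Each of the four surviving values has only one character $\chi\ne1$ with $\chi(t)=1$. $\square$

### 4.2. Symmetric forms for general $t$

Let $T(n)$ be the set of products $uv$ of coprime positive integers such that $v\mid n-uj^2>0$ for some $j\ge1$. Cancelling common factors in $N^2=dj^2+egk$ gives the following necessary conditions for $N$ to fail to be good.

| $N$ | Assumption | Condition | Values $t>26$ |
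|---|---|---|---|
| 5 | $5\nmid t$ | $t\in T(25)$ | 28, 33, 34, 36, 38, 39, 42, 46, 48, 52, 57, 63, 66, 68, 72, 77, 78, 84, 114, 126, 136, 144, 154, 156 |
| 5 | $5\mid t$ | $t/5\in T(5)$ | 30 |
| 10 | $25\mid t$ | $t/25\in T(4)$ | 50, 75 |
| 9 | $9\,\Vert\,t$ | $t/9\in T(9)$ | 36, 45, 63, 72, 90, 126, 180 |
| 9 | $t\equiv3\ (9)$ | $t/3\in T(9)\cup T(27)$ | 30, 39, 48, 57, 66, 75, 84, 102, 138, 165, 210, 228, 255, 264, 273 |

Call $t$ *exceptional* if $t\le26$ or if it occurs in the last column.

**Proposition 4.2.** *If $t$ is not exceptional, every symmetric reflective form is zero.*

*Proof.* Suppose that $P\ne0$. If $25\nmid t$, one of $\frac15,\frac25$ is free, so
$$P=C\left(t\left(X-\tfrac a5\right)\left(X-\tfrac{a'}5\right)+\tfrac g{25}\right),\qquad a,a'\in\{1,2\},\quad g\in\{1,5\}.\tag{4.1}$$
If $25\mid t$, there are no centres with denominator $5$ or $10$. Then $P(\frac15)=P(\frac25)$ and $P(\frac1{10})=P(\frac3{10})$, so $P$ is constant. We now use the prime $3$.

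Let $t\equiv1\pmod3$. By (3.4), $9P(\frac13)=3P(0)-2C$. This excludes a non-zero constant. For (4.1) it reads
$$t\,\bigl(15(a+a')-6aa'-25\bigr)=6g+50.$$
The bracket equals $-1$, $8$ or $11$, so $t\le10$.

Let $27\mid t$. In (2.3) with $g=3$ we have $3^v\,\|\,\sigma$ for some $v\ge1$. If $(\sigma^2,l)$ is reflective, then $3^{v+1}$ divides both $l$ and $h$, contrary to $l\equiv-\sigma\pmod h$. Hence $\kappa_3=0$ and $P(\frac13)=0$. This excludes a non-zero constant. For (4.1) it gives $t\mid9g$, which is false.

In all other cases there is a free fraction with denominator $3$ or $9$. Indeed, $\frac13$ is free if $t\equiv2\pmod3$ or $t\equiv6\pmod9$, and one of $\frac19,\frac29$ is free if $t\equiv3\pmod9$ or $9\,\|\,t$. By Lemma 3.2, $C\ne0$ and $B/(tC)\in\frac19\mathbb Z$. But (4.1) gives $B/(tC)\in\{\frac25,\frac35,\frac45\}$. $\square$

### 4.3. Symmetric forms for exceptional $t$

We bound the dimension of the space of symmetric reflective forms. Each assertion below about clear fractions, or about the terms of (3.1), is read off from (3.2).

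**Dimension at most 3.** Lemma 3.1 gives this for $t=2,3,4,5,6,8,9,10,12,14,18,20,21,30,36$.

**Dimension at most 2.** For $t=1$ there are only two reflective pairs. For $t=7,39$ apply (3.4) to $\frac12$. For $t=13,16,34$ apply it to $\frac13$.

**Dimension at most 1.** Lemma 3.2 applies with the following free fractions.

| $t$ | 11, 15, 17, 24, 26, 33, 42 | 22, 28 | 45 | 66 | 63 |
|---|---|---|---|---|---|
| $x$ | 1/3 | 1/4 | 1/5 | 1/6 | 1/7 |

For $t=25$ we have $P(\frac15)=P(\frac25)$ and (3.4) at $\frac13$. These give $B=15C$ and $A=3C$.

For $t=48$ the substitution $l\mapsto u_3l$ in (2.3) shows that $\kappa_6=3\kappa_2$. With $\mu=\mu(\frac13)=\mu(\frac29)=c(64,32)$, formula (3.1) gives
$$p(1,6)=3p(1,2),\quad p(1,3)=3C+3\mu,\quad p(1,5)=C+\mu,\quad p(2,5)=C+3\mu.\tag{4.2}$$
Hence $A=4C$ and $B=30C$.

**Dimension 0.** There remain 29 exceptional values. Fourteen of them have a free $x$ with $x^*>\frac12$. The last row of the table lists the numerators $a<N/2$ for which $a/N$ is not clear.

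| $t$ | 90, 138, 165, 228, 273 | 77, 126 | 84 | 72 | 144 | 154 | 264 | 156 | 136 |
|---|---|---|---|---|---|---|---|---|---|
| $x$ | 1/5 | 1/7 | 1/7 | 2/9 | 1/9 | 1/11 | 2/11 | 2/13 | 3/17 |
| $x^*$ | 3/5 | 5/7 | 4/7 | 5/9 | 5/9 | 7/11 | 8/11 | 7/13 | 12/17 |
| not clear | none | none | 2 | 1 | none | 3, 5 | 4 | 1, 3, 4 | 1, 2, 6 |

Eight more have two free fractions with different values of $x+x^*$, so that (3.6) forces $P=0$.

| $t$ | 23, 38, 78 | 46, 102 | 180 | 210 | 255 |
|---|---|---|---|---|---|
| first $x,\ x^*$ | 1/3, 1/3 | 1/4, 1/4 | 2/5, 2/5 | 1/5, 2/5 | 1/4, 1/4 |
| second $x,\ x^*$ | 1/4, 1/4 | 1/6, 1/6 | 1/9, 4/9 | 1/6, 1/6 | 2/5, 2/5 |

Five more have a free $x$ with $x^*=x$. For them (3.6) is incompatible with one further relation of type (3.3) or (3.4), unless $C=0$.

| $t$ | $x$ | Relation |
|---|---|---|
| 19 | 1/4 | $p(1,2)=2A-C$ |
| 50 | 1/3 | $p(1,5)=p(2,5)$ |
| 68 | 1/3 | $p(1,2)=p(1,6)$ |
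| 75 | 1/4 | $p(1,5)=p(2,5)$ |
| 114 | 1/3 | $p(2,5)=5A-4C$ |

For $t=52$ the relations $p(1,2)=p(1,6)$ and $p(1,3)=3A-2C$ give $A=3C$ and $B=24C$. Then $p(1,4)=4C+4\mu(\frac14)$ gives $\mu(\frac14)=0$. Finally $p(1,5)=C+3\mu(\frac14)$ reads $7C=C$.

For $t=57$ put $\mu=\mu(\frac13)=\mu(\frac16)=c(76,38)$. Then
$$p(1,3)=3C+3\mu,\quad p(1,6)=3C+6\mu,\quad p(1,5)=C+\mu,\quad p(2,5)=C+2\mu .$$
The first two equations give $A=3C$, and the last two give $5A=23C$. So $A=C=0$, and then $\mu=-B=-5B$ gives $B=0$.

Together with Propositions 4.1 and 4.2, this proves all the upper bounds of Main Theorem 1.1.

## 5. The proof of Main Theorem 1.1: existence

Write $\mathbf e(x)=e^{2\pi ix}$ and $F_l=\eta(\tau)\sum_Dc(D,l)q^{-D/4t}$. By the theta decomposition [EZ, §5], forms correspond bijectively to even vectors $(F_l)_{l\bmod2t}$ of holomorphic functions, meromorphic at the cusp, such that
$$F_l(\tau+1)=\mathbf e\!\left(\tfrac1{24}-\tfrac{l^2}{4t}\right)F_l(\tau),\qquad F_l(-1/\tau)=\frac1{\sqrt{2t}}\sum_{l'\bmod 2t}\mathbf e\!\left(\tfrac{ll'}{2t}\right)F_{l'}(\tau).$$

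Let $G=\{\pm1\}$ for $t=6,12,15,24$, and let $G=\{u_e: e\,\|\,t\}$ otherwise. The $G$-invariant vectors form a representation of $PSL_2(\mathbb Z)$. Its dimension $\nu$ is the number of $G$-orbits in $\mathbb Z/2t$. Let $D_l$ be the residue of $l^2$ modulo $4t$ in the interval $(0,4t]$. Let $\Sigma$ be the sum of the $D_l$ over the orbits, and let $\nu'$ be the number of orbits with $(D_l,l)$ reflective.

A form is reflective exactly when $F_l=O(q^{\lambda_l})$ for all $l$. Here $\lambda_l=\frac1{24}-\frac{D_l}{4t}$ on those $\nu'$ orbits, and $\lambda_l=\frac1{24}-\frac{D_l}{4t}+1$ on the others.

We apply the Riemann–Roch formula for vector-valued modular functions with prescribed exponents (see [CF]). The $G$-invariant vectors with $F_l=O(q^{\lambda_l})$ are the sections of a bundle on the projective $j$-line, of rank $\nu$ and degree
$$-\sum_{\text{orbits}}\lambda_l-\frac{\nu-\operatorname{tr}S}4-\frac{n_1+2n_2}3 .$$
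Here $S,T$ are the standard generators, and $n_0,n_1,n_2$ are the multiplicities of the eigenvalues $1,\zeta,\zeta^2$ of $ST$, for a suitable primitive cube root of unity $\zeta$. The space of sections has dimension at least the degree plus the rank, that is, at least the integer
$$E+\frac{\operatorname{tr}S}4+\frac{n_0-n_2}3,\qquad\text{where}\quad E=\nu'-\frac{5\nu}8+\frac{\Sigma}{4t}.\tag{5.1}$$

The traces need not be calculated. Up to a root of unity, $\operatorname{tr}S$ and $\operatorname{tr}ST$ are the averages over $u\in G$ of the sums
$$\frac1{\sqrt{2t}}\sum_{l\bmod2t}\mathbf e(bl^2/4t)$$
with $b=2u$ and $b=2u-1$ respectively. Such a sum has absolute value at most $\sqrt{(b,2t)}$. Thus $|\operatorname{tr}S|\le\sqrt2$, so $\operatorname{tr}S\in\{0,\pm1\}$.

Since $(2u-1)(2u+1)\equiv3\pmod{2t}$, the number $(2u-1,2t)$ is $1$ or $3$, and it is $3$ for at most one of $\pm u$. Hence $\frac34(n_0-n_2)^2\le|\operatorname{tr}ST|^2<3$, so $n_0-n_2\in\{0,\pm1\}$.

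The nine possible corrections to $E$ in (5.1) are distinct modulo $1$. Therefore (5.1) equals $\lceil E\rceil$ whenever $\lceil E\rceil-E\in\{0,\frac14,\frac13,\frac7{12}\}$. This holds throughout Table 1.

For example, for $t=10$ the orbits are represented by $l=0,1,2,3,4,5,6,8,10$, with $D_l=40,1,4,9,16,25,36,24,20$. The reflective ones are $l=0,1,2,10$.

**Table 1. The lower bounds $\operatorname{rk}RJ_t\ge\lceil E\rceil$.**

| $t$ | $\nu,\ \nu',\ \Sigma$ | $E$ | $t$ | $\nu,\ \nu',\ \Sigma$ | $E$ | $t$ | $\nu,\ \nu',\ \Sigma$ | $E$ |
|---|---|---|---|---|---|---|---|---|
| **1** | 2, 2, 5 | 2 | **13** | 14, 4, 351 | 2 | **28** | 20, 4, 1064 | 1 |
| **2** | 3, 3, 13 | 11/4 | **14** | 12, 5, 308 | 3 | **30** | 18, 6, 990 | 3 |
| **3** | 4, 3, 26 | 8/3 | **15** | 16, 5, 400 | 5/3 | **33** | 24, 5, 1452 | 1 |
| **4** | 5, 3, 46 | 11/4 | **16** | 17, 4, 536 | 7/4 | **34** | 27, 6, 1717 | 7/4 |
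| **5** | 6, 4, 55 | 3 | **17** | 18, 4, 561 | 1 | **36** | 25, 6, 1734 | 29/12 |
| **6** | 7, 5, 67 | 41/12 | **18** | 15, 5, 513 | 11/4 | **39** | 28, 6, 2054 | 5/3 |
| **7** | 8, 3, 112 | 2 | **20** | 15, 5, 570 | 11/4 | **42** | 24, 5, 1848 | 1 |
| **8** | 9, 4, 140 | 11/4 | **21** | 16, 5, 644 | 8/3 | **45** | 30, 6, 2475 | 1 |
| **9** | 10, 4, 177 | 8/3 | **22** | 18, 4, 726 | 1 | **48** | 34, 5, 3056 | −1/3 |
| **10** | 9, 4, 175 | 11/4 | **24** | 25, 7, 964 | 17/12 | **63** | 40, 6, 4704 | −1/3 |
| **11** | 12, 3, 242 | 1 | **25** | 26, 4, 1325 | 1 | **66** | 36, 7, 4356 | 1 |
| **12** | 13, 6, 266 | 41/12 | **26** | 21, 4, 1027 | 3/4 | | | |

These bounds agree with those of Sect. 4, except for $t=48$ and $t=63$. For these two values we allow one more pole, on the orbit of the non-reflective pair $(9,3)$. This raises (5.1) from $0$ to $1$. So there is a symmetric form $\phi\ne0$, which we may take integral, whose only possible non-reflective polar coefficient, up to $G$, is $\theta=f(0,3)$. We show that $\theta=0$.

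Proposition 2.3 applies to $\phi$, and by (2.1) we now have
$$P(x)=A-Bx+tCx^2-\theta\max(0,3x-1)\qquad(0\le x\le\tfrac12).$$
A term of (2.2) with $D=9$ would give $9N^2=(2tma+lN)^2+4tmk$, where $k=N^2|Q(a/N)|\in g\mathbb N$. This is impossible for $t=48$ and $N\le6$, and for $t=63$ and $N\le7$. So for these denominators the relations (3.1) between the numbers $p(a,N)$ remain valid.

For $t=48$ the first equation of (4.2) gives $\theta=4(4C-A)$. The other three give $2B=11A+16C$ and $\theta=\frac92(4C-A)$.

For $t=63$ the equations $p(1,7)=p(3,7)=7C$ give $B=7A+8C$ and $\theta=7(4C-A)$. The equation $p(1,2)=2A-C$ then gives $\theta=6(4C-A)$.

In both cases $\theta=0$, so $\phi$ is reflective. This proves the list of ranks in Main Theorem 1.1.

## 6. The bases of $RJ_t$ for $t=1,2,3,4,8,9,12,16,36$

To pass from dimensions to integral bases we specialise at torsion points. This device is classical [EZ, Theorem 1.3]; compare its use in characteristic zero in [PSY, §3].

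**Lemma 6.1.** *A form with integral polar coefficients has integral coefficients.*

*Proof.* By Sect. 1, such a form is a rational multiple of an integral form. If the lemma fails, there are a prime $p$ and an integral form $\psi\not\equiv0\pmod p$ whose polar coefficients are all divisible by $p$. For a large prime $\ell$, consider the functions
$$q^{t\alpha^2}\psi(\tau,\alpha\tau+\beta),\qquad \alpha,\beta\in\tfrac1\ell\mathbb Z\cap[0,1),\quad(\alpha,\beta)\ne(0,0).$$
The group $SL_2(\mathbb Z)$ permutes them up to roots of unity. So a power of their product is a polynomial in $j(\tau)$ over $\mathbb Z[\mathbf e(1/\ell)]$.

Reduce modulo a prime above $p$. The term $(n,l)$ has $q$-exponent $t(\alpha+l/2t)^2-D/4t$, and only terms with $D\le0$ survive. So every factor has order at least $0$, and positive order if $\alpha\ne0$. The polynomial therefore reduces to zero, and so does one of the factors.

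Fix a surviving term $(n_0,l_0)$ of $\psi$. If $\alpha\ne0$, any other surviving term with the same exponent has $|l-l_0|\ge\ell$. For large $\ell$ its exponent is then too big, so no cancellation occurs. If $\alpha=0$, the coefficient of $q^{n_0}$ is a fixed non-zero Laurent polynomial over $\mathbb F_p$, evaluated at an element of order $\ell$. It is non-zero for large $\ell$. So no factor reduces to zero, which is a contradiction. $\square$

Put $a_0=f(-1,0)$, $a_1=f(0,1)$ and $a_2=f(0,2)$. For a reflective form,
$$C=\frac{a_1+4a_2}{2t},\qquad B=\frac{a_1}2+a_2,\qquad A=C+a_0.$$
By linearity, (2.3) and (3.3) hold for all reflective forms, not only for eigenforms. Apply them at $x=\frac12$ for $t=8,9$, at $x=\frac12,\frac13$ for $t=12,16$, and at $x=\frac12,\frac13,\frac14$ for $t=36$. In the last case all reflective forms are symmetric, by Proposition 4.1.

This gives the relations of Table 2. Their solution spaces have the dimensions found above, so there are no other relations. By Lemma 6.1, $RJ_t$ is the lattice of their integral solutions. The resulting bases are those of [GN2, Table 1].

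**Table 2. The polar coefficients of the forms in $RJ_t$.**

| $t$ | Relations | Basis, in the coordinates $(a_0,a_1,a_2)$ |
|---|---|---|
| 1 | $a_2=a_0$ (both equal $c(4,0)$) | $(0,1,0)$, $(1,-1,1)$ |
| 2, 3, 4 | none | $(0,1,0)$, $(0,-1,1)$, $(1,0,0)$ |
| 8 | $2c(4,6)=16a_0-a_1+2a_2$ | $(0,2,0)$, $(0,0,1)$, $(1,0,0)$ |
| 9 | $3c(9,9)=6a_0-a_1+2a_2$ | $(0,3,0)$, $(0,-1,1)$, $(1,0,0)$ |
| 12 | $c(1,7)=24a_0-a_1-8c(16,8)$; $c(4,10)=12a_0-a_1+a_2-4c(16,8)$ | $(0,0,0)$ with $c(16,8)=1$; $(0,1,0)$, $(0,-1,1)$, $(1,0,0)$ with $c(16,8)=0$ |
| 16 | $a_1=8a_0$; $c(4,14)=4a_0+a_2$ | $(0,0,1)$, $(1,8,0)$ |
| 36 | $c(1,17)=a_1$; $c(4,34)=a_2$; $c(9,27)=8a_0-a_1$; $c(16,32)=9a_0-a_1$; $3c(36,18)=12a_0-a_1-a_2$ | $(0,-3,0)$, $(0,-1,1)$, $(1,0,0)$ |

This completes the proof of Main Theorem 1.1.
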